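# Optimal oscillation estimates for fractional Orlicz–Sobolev functions: all rearrangement-invariant norms, uniformly in the smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberico, Cianchi, Pick and Slavíková found the optimal bound for the $L^1$ mean oscillation of fractional Orlicz–Sobolev functions. We determine the optimal bound when both the oscillation and the fractional difference quotient are measured in arbitrary rearrangement-invariant norms. Our upper and lower estimates match up to factors depending only on the dimension and on the integer part of the smoothness. In particular, their theorem holds with a Lorentz norm in place of $L^1$ and with the sharp dependence on the smoothness. We also characterize inclusion in vanishing Campanato spaces without their uniformity requirement.

## 1. Introduction

Throughout, $n\ge1$ and $s=m+\sigma$, where $m\ge0$ is an integer and $0<\sigma<1$. We fix $k\in\{0,\dots,m\}$ and put
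$$\alpha=\frac sn,\qquad \beta=\frac{(s-k-1)_+}{n},\qquad \kappa=\sigma(1-\sigma).$$
Thus $\beta=0$ exactly when $k=m$. **The constants $C$, and those implicit in $\approx$, depend only on $n$ and $m$.**

A function $f$ on $\mathbb R^n$ *decays* if $|\{|f|>\lambda\}|<\infty$ for every $\lambda>0$. Let $\mathcal P_k$ be the space of polynomials of degree at most $k$. For a ball $B$, define $P_Bu\in\mathcal P_k$ by $\int_B\partial^\nu(u-P_Bu)=0$ for $|\nu|\le k$. For a scalar or vector function $v$, put
$$Dv(x,y)=\frac{|v(x)-v(y)|}{|x-y|^\sigma}.$$
If $A$ is a Young function, $|v|_{\sigma,A}$ denotes the Luxemburg $L^A$ norm of $Dv$ with respect to $|x-y|^{-n}dx\,dy$. The Young conjugate of $A$ is $\widetilde A$, and inverses of Young functions are right-continuous.

### 1.1. Known results

The main result of Alberico, Cianchi, Pick and Slavíková [1, Theorems 3.1, 4.3, 5.2] states that, if $\partial^\nu u$ decays for $k<|\nu|\le m$, then
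$$\frac1{|B|}\int_B|u-P_Bu|\le c(n,s,k)\,|B|^{k/n}\,\psi(|B|^{1/n})\,|\nabla^mu|_{\sigma,A}. \tag{1.1}$$
Here $\psi(r)=r^\sigma A^{-1}(r^{-n})$ if $k=m$. If $k<m$, then
$$\psi(r)=\frac{r^{s-k-n}}{F_k^{-1}(r^{-n})},\qquad F_k(t)=t^{\frac1{1-\beta}}\int_0^t\widetilde A(\tau)\,\tau^{-1-\frac1{1-\beta}}\,d\tau,$$
under the necessary conditions that $\beta<1$ and the integral converges. For each fixed $s$, the function $\psi$ is optimal. They also characterize those embeddings into vanishing Campanato spaces that are uniform on the unit ball.

For fixed $s$, the same authors found the optimal rearrangement-invariant (r.i.) targets on $\mathbb R^n$ [2, 3] and the optimal modulus of continuity [4]. They point out in [1] that passing through (1.1) does not give the optimal modulus. For integer smoothness, the $L^1$ oscillation is treated for general r.i. domain norms in [9], again with uniform vanishing only.

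For powers $A(t)=t^p$, the sharp dependence on $s$ of Sobolev, Poincaré and Morrey constants is studied in [7, 8, 14, 16]. For general Young functions, Fernández Bonder and Salort [13] obtain Poincaré inequalities with target $L^A$ that are uniform as $s\uparrow1$. Related results for other scales of spaces are in [11].

### 1.2. Setting

We write $f^*$ for the decreasing rearrangement and $f^{**}(t)=t^{-1}\int_0^tf^*$. The relation $f\prec g$ means $f^{**}\le g^{**}$; the two functions may be defined on different measure spaces. R.i. spaces are Banach function spaces in the sense of [6], and $X'$ is the associate space of $X$.

Let $g_u$ be the decreasing rearrangement of $D\nabla^mu$ with respect to the measure
$$d\mu=\kappa\,|x-y|^{-n}\,dx\,dy\quad\text{on }\mathbb R^n\times\mathbb R^n.$$
For an r.i. space $X$ over $(0,\infty)$, define
$$V^s_kX=\{u\in W^{m,1}_{\rm loc}(\mathbb R^n):\ g_u\in X,\ \ \partial^\nu u\text{ decays for }k<|\nu|\le m\},$$
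with seminorm $\|g_u\|_X$. For $X=L^A$ these are the spaces of [1].

Let $Y$ be an r.i. space over $(0,1)$. For $f$ defined on a set of measure $a$, put $\|f\|_{Y,a}=\|f^*(a\,\cdot)\|_Y$. The optimal bound for the $Y$-oscillation on balls of measure $a$ is
$$\Lambda_{X,Y}(a)=\sup\big\{\|(u-P_Bu)|_B\|_{Y,a}:\ u\in V^s_kX,\ \|g_u\|_X\le1,\ |B|=a\big\}.$$

Given $\varphi:(0,\infty)\to(0,\infty)$, put $\Theta(a)=a^{k/n}\varphi(a^{1/n})$. The Campanato space $\mathcal L^{k,\varphi}_Y$ has the seminorm
$$\sup_B\ \frac{\|(u-P_Bu)|_B\|_{Y,|B|}}{\Theta(|B|)}.$$
Its subspace $V\!\mathcal L^{k,\varphi}_Y$ consists of those $u$ for which this quotient tends to $0$ as $|B|\to0$, uniformly in the centre of $B$. Thus $V^s_kX\to\mathcal L^{k,\varphi}_Y$ if and only if $\Lambda_{X,Y}/\Theta$ is bounded. The setting of [1] is $X=L^A$, $Y=L^1$.

### 1.3. New results

For $h\ge0$, $\gamma>0$ and $0<t<a\le\infty$, define
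$$H_{\gamma,a}h(t)=t^{\gamma-1}\int_t^{2t}h(\tau)\,d\tau+\gamma\int_t^ah(\tau)\tau^{\gamma-1}d\tau .$$
For $0<t<a<\infty$, define
$$T_ah(t)=H_{\alpha,a}h(t)+\beta\,a^{\alpha-\beta}\int_a^\infty h(\tau)\tau^{\beta-1}d\tau .$$
We call the last term the *tail*; it is omitted when $\beta=0$. The coefficients $\gamma$ and $\beta$ in front of the integrals are needed for two-sided estimates that are uniform as $\sigma\to0$.

**Theorem 1.** *Let $B$ be a ball of measure $a$.*

*(i) For every $u\in V^s_k(L^1+L^\infty)$ there is $h\ge0$ such that $h\prec g_u$ and*
$$\big((u-P_Bu)|_B\big)^*(t)\le C\,T_ah(t)\qquad(0<t<a).$$

*(ii) For every bounded $h\ge0$ with compact support in $(0,\infty)$ there is $u\in C_c^\infty(\mathbb R^n)$ such that $g_u\prec Ch$ and*
$$T_ah\prec C\,(u-P)|_B\qquad\text{for all }P\in\mathcal P_k.$$

*(iii) For all r.i. spaces $X$ and $Y$,*
$$\Lambda_{X,Y}(a)\approx\sup\{\|T_ah\|_{Y,a}:\ h\ge0,\ \|h\|_X\le1\}.$$

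*(iv) Let $X,Z$ be r.i. spaces over $(0,\infty)$. Consider the inequality $\|u^*\|_Z\le c\|g_u\|_X$ for functions whose derivatives of orders $0,\dots,m$ decay. Its best constant satisfies $c\approx\|H_{\alpha,\infty}\|_{X\to Z}$.*

If $\beta>1$, testing (iii) with $h=t^{-1}\chi_{(t,2t)}$ and letting $t\to\infty$ gives $\Lambda_{X,Y}\equiv\infty$. The value $\beta=1$ does not occur. For $\beta<1$, define the nonincreasing kernel
$$K_a(\tau)=a^{\alpha-1}\chi_{(0,a)}(\tau)+\beta a^{\alpha-\beta}\tau^{\beta-1}\chi_{[a,\infty)}(\tau)=a^{\alpha-1}K_1(\tau/a).$$
If $s>n$, let $Y_s=L^\infty(0,1)$. If $s<n$, let $Y_s=L^{\frac n{n-s},1}(0,1)$, with norm $(1-\alpha)\int_0^1f^*(t)t^{-\alpha}dt$. Call $Y$ *intermediate* if $\|\cdot\|_{L^1}\le\|\cdot\|_Y\le\|\cdot\|_{Y_s}$. Both $L^1$ and $Y_s$ are intermediate.

**Theorem 2.** *Let $\beta<1$.*

*(a) If $Y$ is intermediate, then $\Lambda_{X,Y}(a)\approx\|K_a\|_{X'}$ for every $X$. Hence $V^s_kX\to\mathcal L^{k,\varphi}_Y$ if and only if the functional*
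$$f\mapsto\sup_{a>0}\frac1{\Theta(a)}\int_0^\infty f^*K_a \tag{1.2}$$
*is bounded on the unit ball of $X$.*

*(b) Let $A$ be a Young function and put $F(t)=\int_0^\infty\widetilde A(tK_1(\tau))\,d\tau$. Suppose that $F(t)<\infty$ for some $t>0$, and let $A_k=\widetilde F$; in particular $A_m=A$. Then, for $u\in V^s_kL^A$ and every ball $B$,*
$$\|(u-P_Bu)|_B\|_{Y_s,|B|}\le C\,|B|^{s/n}\,A_k^{-1}\!\Big(\frac{\sigma(1-\sigma)}{|B|}\Big)\,|\nabla^mu|_{\sigma,A}. \tag{1.3}$$
*For every $A$, $\sigma$ and $B$, the coefficient in (1.3) is sharp up to a factor depending only on $n$ and $m$, even if $Y_s$ is replaced by $L^1$. If $F\equiv\infty$ on $(0,\infty)$, no finite coefficient works.*

*(c) If $\Lambda_{L^1,Y}(1)<\infty$, then $Y_s\to Y$. So $Y_s$ is the smallest r.i. space for which (1.3) holds for all $A$.*

*(d) For every $X$,*
$$\Lambda_{X,L^\infty}(a)\approx\sup_{0<t<a}t^{\alpha-1}\|\chi_{(0,t)}\|_{X'}+\alpha\|\tau^{\alpha-1}\chi_{(0,a)}\|_{X'}+\beta a^{\alpha-\beta}\|\tau^{\beta-1}\chi_{(a,\infty)}\|_{X'},$$
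*where the last term is omitted if $\beta=0$.*

For $k<m$, a change of variables gives $F(t)=\widetilde A(t)+F_k(\beta t)/(1-\beta)$ and $\widetilde A(t/2)\le F_k(t)/(1-\beta)$. So, for fixed $s$ and every $k$, the function $r^{s-k}A_k^{-1}(r^{-n})$ is equivalent to $\psi(r)$. Thus (1.3) is (1.1) with a strictly stronger norm on the left and the sharp dependence on $\sigma$ on the right.

Part (a) also enlarges the domain as far as possible. For example, if $k=m$ and $\varphi=\psi$, then (1.2) is the weak Orlicz norm $\sup_af^{**}(a)/A^{-1}(1/a)$.

To state the last result, put $N_a(h)=\|T_ah\|_{Y,a}/\Theta(a)$. By Theorem 1, vanishing that is uniform on the unit ball means that $T_a/\Theta(a)\to0$ in operator norm. We show that inclusion in the vanishing space corresponds to strong convergence.

**Theorem 3.** *Suppose that $V^s_kX\to\mathcal L^{k,\varphi}_Y$. The following are equivalent.*

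1. *$V^s_kX\subset V\!\mathcal L^{k,\varphi}_Y$.*
2. *$N_a(f)\to0$ as $a\to0$, for every $0\le f\in X$.*
3. *$\sup_{0\le h\prec f}N_a(h)\to0$ as $a\to0$, for every $f\in X$.*

*If $X=L^A$ and $Y$ is intermediate, they hold if and only if*
$$\liminf_{r\to0}\ r^nA_k\big(\lambda r^{k-s}\varphi(r)\big)>0\qquad\text{for every }\lambda>0 \tag{1.4}$$
*and, in the case $k<m$,*
$$\lim_{r\to0}r/\varphi(r)=0. \tag{1.5}$$

For instance, take $k=m$ and the optimal function $\varphi=\psi$. The criterion of [1] requires $\psi/\varphi\to0$, so it never applies. Condition (1.4) reads $\liminf_{y\to\infty}A(\lambda A^{-1}(y))/y>0$ for all $\lambda>0$. Hence *the inclusion holds if and only if $A$ is finite-valued and satisfies the $\Delta_2$ condition near infinity.* For $s<1$ and $A(t)=t^{n/s}$, this is the classical inclusion in VMO.

The proofs use only standard facts about rearrangements and Orlicz spaces, but several ideas come from earlier work. Truncation goes back to Maz'ya; see [15] and [12] for r.i. and fractional versions. Obtaining the factor $1-\sigma$ from subadditivity of a modulus of continuity is a familiar device in the work of Bourgain, Brezis and Mironescu. Reduction to one-dimensional operators and iteration follow the approach of [10]. Condition (6.2) below is modelled on Andô's weak compactness criterion [5].

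## 2. Preliminaries

The letter $\Phi$ denotes an arbitrary convex function $[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. Such a function is superadditive, and $c\Phi(x)\le\Phi(cx)$ for $c\ge1$. We use the following standard facts (see [6]).

**(P1)** $f\prec g$ if and only if $\int\Phi(|f|)\le\int\Phi(|g|)$ for all $\Phi$. It suffices to test $\Phi(x)=(x-\lambda)_+$ with $\lambda\ge0$.

**(P2)** $(f+g)^{**}\le f^{**}+g^{**}$, and
$$\int_0^tf^*=\inf_{\lambda\ge0}\Big(\lambda t+\int(|f|-\lambda)_+\Big).$$
Hence a sublinear operator $U$ of norm at most $M$ on both $L^1$ and $L^\infty$ satisfies $Uf\prec Mf$.

**(P3)** If $f\prec g$, then $\|f\|_X\le\|g\|_X$ for every r.i. norm, and $\int f^*\phi\le\int g^*\phi$ for every nonincreasing $\phi\ge0$. R.i. norms have the Fatou property.

Let $0<\gamma\le\alpha$ and $0<t<a<\infty$. Directly from the definitions,
$$H_{\gamma,a}h(t)\le C\int_t^{2a}h(\tau)\tau^{\gamma-1}d\tau,\qquad \frac1a\int_0^aH_{\gamma,a}h\le Ca^\gamma h^{**}(a), \tag{2.1}$$
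$$H_{\gamma,a}\chi_{(0,2a)}(t)=a^\gamma,\qquad f^{**}(a)\chi_{(0,2a)}\prec2f. \tag{2.2}$$

Given $a>0$, put $t_j=2^{-j}a$ and $I_j=[t_j,2t_j)$ for $j\in\mathbb Z$. We identify a sequence $b=(b_j)$ with the function $\sum_jb_j\chi_{I_j}$, so that $\int\Phi(b)=\sum_jt_j\Phi(b_j)$ for $b\ge0$. The measure of the unit ball is $\omega_n$.

## 3. A uniform rearrangement estimate

In this section $\Omega$ is either a ball of measure $a$, or $\mathbb R^n$, in which case $a>0$ is arbitrary. In both cases
$$|\Omega\cap B(x,\rho)|\ge\min\{|\Omega|,\ \omega_n(\rho/2)^n\}\qquad(x\in\Omega,\ \rho>0). \tag{3.1}$$
If $\Omega=\mathbb R^n$, we call $v$ *normalized* if it decays. If $\Omega$ is a ball, we call $v$ *normalized* if both $\Omega\cap\{v>0\}$ and $\Omega\cap\{v<0\}$ have measure at most $a/2$.

**Proposition 4.** *Let $0\le l\le m$, $\gamma=(l+\sigma)/n$ and $v\in W^{l,1}_{\rm loc}(\mathbb R^n)$. Suppose that $\partial^\nu v$ is normalized for all $|\nu|\le l$, and that the $\mu$-rearrangement $g$ of $D\nabla^lv$ belongs to $L^1+L^\infty$. Then there is $0\le h\prec g$ such that*
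$$(v|_\Omega)^*(t)\le C\,H_{\gamma,|\Omega|}h(t)\qquad(0<t<|\Omega|).$$

*Proof.* Let $J=\{j:2t_j\le|\Omega|\}$, $w=v_+|_\Omega$ and $w_j=w^*(t_j)$. The numbers $w_j$ are finite and nondecreasing in $j$, and they tend to $0$ as $j\to-\infty$. For a ball they vanish when $j\le1$. We shall prove the following.

**Claim.** *There is a sequence $b\ge0$, vanishing off $J$, such that $b\prec Cg$ and*
$$w_j\le C\Big(t_j^\gamma b_j+\gamma\sum_{i<j}t_i^\gamma b_i\Big)\qquad(j\in\mathbb Z). \tag{3.2}$$

The Claim implies the proposition. Indeed, apply it to $v$ and $-v$, and let $b$ be the sum of the two sequences. For $t\in I_j$ with $j\in J$,
$$(v|_\Omega)^*(t)\le(v_+|_\Omega)^*(t_{j+1})+(v_-|_\Omega)^*(t_{j+1})\le C\Big(t_j^\gamma(b_j+b_{j+1})+\gamma\sum_{i<j}t_i^\gamma b_i\Big).$$
Let $h=\sum_i(b_i+b_{i+1}+b_{i+2})\chi_{I_i}$. By (P2), $h\prec7b$. We have $h\ge b_j+b_{j+1}$ on $(t,2t)\subset I_j\cup I_{j-1}$. Also $I_i\subset(t,|\Omega|)$ whenever $i\in J$ and $i<j$. So the right side above is at most $CH_{\gamma,|\Omega|}h(t)$, and it remains to divide $h$ by a constant.

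**Step 1: truncations.** Put $\delta_j=w_{j+1}-w_j$ and $z_j=\min\{(w-w_j)_+,\delta_j\}$. Then $\delta_j=0$ off $J$, and
$$w_j=\sum_{i<j}\delta_i,\qquad\sum_j|z_j(x)-z_j(y)|\le|v(x)-v(y)|\quad(x,y\in\Omega). \tag{3.3}$$
Fix $j$ with $\delta_j>0$. Then $|\{z_j>0\}|\le t_j$ and $|\{z_j=\delta_j\}|\ge t_j/2$. Set
$$R=2(2t_j/\omega_n)^{1/n},\qquad\Delta(\xi)=\int_{\Omega\cap(\Omega-\xi)}|z_j(x+\xi)-z_j(x)|\,dx .$$
By (3.1), for every $x\in\Omega$ the function $z_j$ vanishes on a subset of $\Omega\cap B(x,R)$ of measure at least $t_j$. Integrating over $x\in\{z_j=\delta_j\}$ gives
$$\int_{|\xi|<R}\Delta(\xi)\,d\xi\ge\tfrac12\delta_jt_j^2. \tag{3.4}$$

**Step 2: the Claim for $l=0$ and $\sigma\ge1/2$.** Since $\Omega$ is convex, $\Delta(2\xi)\le2\Delta(\xi)$. Hence, for $i\ge0$,
$$\int_{|\xi|<2^{-i}R}\Delta\ge2^{-i(n+1)}\int_{|\xi|<R}\Delta .$$
Let $p=n+2\sigma-1\ge1$. Then
$$|\xi|^{-p}\ge\frac12\sum_{i\ge0}(2^{-i}R)^{-p}\chi_{\{|\xi|<2^{-i}R\}}.$$
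Combining these two inequalities with (3.4), we obtain
$$\int_{|\xi|<R}\frac{\Delta(\xi)}{|\xi|^{p}}\,d\xi\ge\frac{\delta_jt_j^2}{4R^p}\sum_{i\ge0}4^{-i(1-\sigma)}\ge\frac{\delta_jt_j^2}{8(1-\sigma)R^p}. \tag{3.5}$$
Consider the probability measure
$$d\pi(\xi)=\frac{1-\sigma}{n\omega_n}\Big(\frac{|\xi|}R\Big)^{1-\sigma}\frac{d\xi}{|\xi|^n}\quad\text{on }\{|\xi|<R\}.$$
With $b_j=\delta_jt_j^{-\gamma}$, inequality (3.5) gives
$$b_j\le C\int\frac{\Delta(\xi)}{2t_j|\xi|^\sigma}\,d\pi(\xi).$$
The integrand defining $\Delta(\xi)$ vanishes outside a set of measure at most $2t_j$. We apply Jensen's inequality first in $\xi$ and then in $x$. Since $d\pi\le C\kappa|\xi|^{-n}d\xi$, this yields
$$t_j\Phi(b_j/C)\le\frac12\int\!\!\int_{\Omega\cap(\Omega-\xi)}\Phi\big(Dz_j(x+\xi,x)\big)\,dx\,d\pi(\xi)\le C\iint_{\Omega\times\Omega}\Phi(Dz_j)\,d\mu .$$
Sum over $j$, using (3.3) and the superadditivity of $\Phi$. By (P1), $b\prec Cg$. Finally, $w_j=\sum_{i<j}t_i^\gamma b_i$ and $\gamma\ge1/(2n)$, so (3.2) holds.

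**Step 3: the Claim for $l=0$ and $\sigma<1/2$.** We first show that
$$\sigma\sum_{i\in\mathbb Z}\int_\Omega\Phi\big(t_i^{-\gamma}(w-w_i)_+\big)\,dx\le C\iint_{\mathbb R^n\times\mathbb R^n}\Phi(C\,Dv)\,d\mu. \tag{3.6}$$

Suppose that $4t_i\le|\Omega|$ and $x\in\Omega$. Let $\rho_i$ be the least radius with $|\Omega\cap B(x,\rho_i)|=4t_i$. By (3.1), $\rho_i\le Ct_i^{1/n}$. The sets
$$S_i(x)=\Omega\cap B(x,\rho_i)\setminus B(x,\rho_{i+1})$$
are pairwise disjoint and have measure $2t_i$. On a subset of $S_i(x)$ of measure at least $t_i$ we have $w(y)\le w_i$, and there $|v(x)-v(y)|\ge(w(x)-w_i)_+$. Therefore
$$\Phi\big(t_i^{-\gamma}(w(x)-w_i)_+\big)\le C\int_{S_i(x)}\Phi\big(C\,Dv(x,y)\big)\frac{dy}{|x-y|^n}. \tag{3.7}$$

In the remaining case, $\Omega$ is a ball with some centre $x_0$, and $i\le1$, so that $w_i=0$. We use the disjoint annuli $S_i=\{2t_i\le\omega_n|y-x_0|^n<4t_i\}$, which lie outside $\Omega$. The set $E=\Omega\cap\{v\le0\}$ has measure at least $a/2$. For $x\in\Omega$, $x'\in E$ and any $y$,
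$$w(x)\le|v(x)-v(y)|+|v(x')-v(y)|.$$
Use convexity, average over $x'\in E$, and integrate over $x\in\Omega$. This gives
$$\int_\Omega\Phi(t_i^{-\gamma}w)\,dx\le\frac32\int_\Omega\Phi\big(2t_i^{-\gamma}|v(x)-v(y)|\big)\,dx .$$
Now average over $y\in S_i$. Since $|x-y|\le Ct_i^{1/n}$, we obtain (3.7) integrated over $x\in\Omega$, with $S_i$ in place of $S_i(x)$. Summing over all $i$ and using $\sigma\le2\kappa$ proves (3.6).

Next let $q=2^{-\gamma}\in[1/2,1)$ and define
$$b_j=(1-q)\sum_{i<j}q^{j-1-i}\,t_i^{-\gamma}(w_j-w_i).$$
This sequence vanishes off $J$. The weights $(1-q)q^{j-1-i}$ sum to $1$, and each is at most $1-q\le\sigma$. Moreover, $w^*\ge w_j$ on $(t_j/2,t_j)$. Jensen's inequality therefore gives
$$\sum_jt_j\Phi(b_j)\le\sigma\sum_i\sum_{j>i}t_j\Phi\big(t_i^{-\gamma}(w_j-w_i)\big)\le2\sigma\sum_i\int_\Omega\Phi\big(t_i^{-\gamma}(w-w_i)_+\big)\,dx .$$
By (3.6) and (P1), $b\prec Cg$.

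To recover $w_j$ from $b$, put
$$\bar w_j=(1-q^2)\sum_{i<j}q^{2(j-1-i)}w_i .$$
Since $t_i^{-\gamma}=q^{j-i}t_j^{-\gamma}$, we have the identities
$$t_j^\gamma b_j=\frac q{1+q}(w_j-\bar w_j),\qquad\bar w_{j+1}-\bar w_j=(1-q^2)(w_j-\bar w_j).$$
Also $0\le\bar w_j\le w_j\to0$ as $j\to-\infty$. Hence
$$w_j=(w_j-\bar w_j)+(1-q^2)\sum_{i<j}(w_i-\bar w_i)\le3\Big(t_j^\gamma b_j+2\gamma\sum_{i<j}t_i^\gamma b_i\Big),$$
which is (3.2).

**Step 4: induction on $l$.** Let $l\ge1$ and $\gamma'=\gamma-1/n$. The sets $E_j=\{x\in\Omega:w_j<v(x)<w_{j+1}\}$ are disjoint and satisfy $|E_j|\le t_j$. Moreover, $|\nabla z_j|=|\nabla v|\chi_{E_j}$ a.e. By convexity of $\Omega$, $\Delta(\xi)\le|\xi|\int_{E_j}|\nabla v|$. So (3.4) gives
$$\delta_j\le Ct_j^{\frac1n-1}\int_{E_j}|\nabla v|. \tag{3.8}$$

On $\Omega$, $|\nabla v|$ is at most the sum of the $2n$ positive and negative parts of the first derivatives of $v$. Let $f$ be one of them, restricted to $\Omega$. By the induction hypothesis there is $0\le d\prec Cg$, vanishing off $J$, with
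$$f^*(t_j)\le C\sum_{i\le j}t_i^{\gamma'}d_i .$$
The sets $G_i=\{f>f^*(t_{i-1})\}$ decrease as $i$ increases, and $|G_i|\le2t_i$. For a.e. $x$ with $f(x)>0$ there is a largest $j$ with $x\in G_j$, and then $f(x)\le f^*(t_j)$. Thus $f\le C\sum_it_i^{\gamma'}d_i\chi_{G_i}$ a.e. Consequently,
$$\frac1{t_j}\int_{E_j}f\le C\Big(\sum_{i<j}t_i^{\gamma'}d_i+t_j^{\gamma'}e_j\Big),\qquad\text{where }e_j=\frac1{t_j}\sum_{i\ge j}|E_j\cap G_i|\,d_i .$$
The linear map $d\mapsto e$ has norm at most $4$ on $L^\infty$. Since the $E_j$ are disjoint, it has norm at most $2$ on $L^1$. So $e\prec4d$ by (P2), and $e$ vanishes off $J$.

Using $\sum_{j>i}t_j^{1/n}\le Ct_i^{1/n}$, we get, for every $N$,
$$\sum_{j<N}t_j^{\frac1n-1}\int_{E_j}f\le C\sum_{i<N}t_i^\gamma(d_i+e_i).$$
Let $b$ be the sum of the $2n$ sequences $d+e$. Then $b\prec Cg$, and (3.3) and (3.8) give $w_N\le C\sum_{i<N}t_i^\gamma b_i$. As $\gamma\ge1/n$, this proves (3.2). ∎

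## 4. Proof of Theorem 1

### Proof of (i)

Write $g=g_u$. Choose $Q\in\mathcal P_m$ such that all derivatives of $v=u-Q$ of orders $0,\dots,m$ are normalized on $B$. This is done by choosing the coefficients of $Q$ in order of decreasing degree, each time subtracting a median. Note that $g_v=g$.

Apply Proposition 4 on $B$ to $v$ and to its derivatives, and use (2.1). We obtain $0\le h_0\prec g$ with
$$(v|_B)^*\le CH_{\alpha,a}h_0,\qquad\frac1a\int_B|\partial^\nu v|\le Ca^{\frac{s-|\nu|}n}g^{**}(a)\quad(|\nu|\le m). \tag{4.1}$$
We have $u-P_Bu=v-P_Bv+(Q-P_BQ)$. By scaling and the equivalence of norms on $\mathcal P_k$,
$$\|P_Bv\|_{L^\infty(B)}\le C\sum_{|\nu|\le k}a^{\frac{|\nu|}n-1}\Big|\int_B\partial^\nu v\Big|\le Ca^\alpha g^{**}(a).$$

If $k=m$, then $Q=P_BQ$. Suppose $k<m$, so that $\alpha-\beta=(k+1)/n$. The equivalence of norms on $\mathcal P_m/\mathcal P_k$ and (4.1) give
$$\|Q-P_BQ\|_{L^\infty(B)}\le Ca^{\alpha-\beta}\sum_{|\nu|=k+1}\frac1a\int_B|\partial^\nu Q|\le Ca^\alpha g^{**}(a)+Ca^{\alpha-\beta}\sum_{|\nu|=k+1}(\partial^\nu u)^{**}(a).$$
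For $|\nu|=k+1$, Proposition 4 applies to $\partial^\nu u$ on $\mathbb R^n$, with $\gamma=\beta$. Together with (2.1), it gives $0\le h_\nu\prec g$ such that
$$(\partial^\nu u)^{**}(a)\le Ca^\beta g^{**}(a)+C\beta\int_a^\infty h_\nu(\tau)\tau^{\beta-1}d\tau .$$

Put
$$h=h_0+g^{**}(a)\chi_{(0,2a)}+\sum_{|\nu|=k+1}h_\nu,$$
omitting the last sum if $k=m$. By (2.2) and the estimates above, $h\prec Cg$ and $((u-P_Bu)|_B)^*\le CT_ah$. Dividing $h$ by a constant proves (i).

### Test functions

Assume $B=B(0,r)$ and put $r_j=2^{-j/n}r$, so that $\omega_nr_j^n=t_j$.

**Lemma 5.** *Let $-1\le d\le m$. Let $\phi\in C_c^\infty(\mathbb R^n)$ agree near $0$ with a polynomial of degree at most $d$, meaning the zero polynomial if $d=-1$. For a finitely supported sequence $b$, let*
$$u(x)=\theta\sum_jb_jr_j^s\,\phi(x/r_j),\qquad\theta=\min\{1,s-d\}.$$
*Then $\|D\nabla^mu\|_{L^p(\mu)}\le c\|b\|_{L^p}$ for $p=1$ and $p=\infty$, where $c$ depends only on $n$, $m$ and $\phi$.*

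*Proof.* Let $\Psi=\nabla^m\phi$ and $V=\nabla^mu=\theta\sum_jb_jr_j^\sigma\Psi(\cdot/r_j)$. Then
$$\|D\Psi\|_{L^1(\mu)}\le c\,\kappa\int_{\mathbb R^n}\frac{\min\{1,|\xi|\}}{|\xi|^{n+\sigma}}\,d\xi=c\,n\omega_n .$$
Scaling and the triangle inequality give $\|DV\|_{L^1(\mu)}\le c\sum_jr_j^n|b_j|$. This is the case $p=1$.

Now let $\|b\|_\infty\le1$. Since $\nabla\Psi$ is supported in a fixed annulus, $|\nabla V(x)|\le c\theta|x|^{\sigma-1}$. We also have
$$|V(x)-V(0)|\le c|x|^\sigma. \tag{4.2}$$
If $d<m$, this holds because $\Psi$ itself is supported in a fixed annulus. If $d=m$, then $\theta=\sigma$, and (4.2) follows by integrating the gradient bound along a ray.

Let $|y|\le|x|$. If $|x-y|\ge|x|/2$, use (4.2). Otherwise use the gradient bound on the segment $[x,y]$. In both cases $|V(x)-V(y)|\le c|x-y|^\sigma$. ∎

### Proof of (ii)

Fix nonnegative $\eta,\zeta\in C_c^\infty(B(0,2))$ such that $\eta=1$ on $\{|x|\le1\}$, $\zeta=1$ on $\{1/2\le|x|\le1\}$, and $\zeta=0$ near $0$. Put $b_j=t_j^{-1}\int_{t_j}^{4t_j}h$ and
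$$u_1(x)=\sum_{j\ge1}b_jr_j^s\Big[\zeta\Big(\frac{4x}{r_j}\Big)+\min\{1,s\}\,\eta\Big(\frac{4x}{r_j}\Big)\Big],$$
$$u_2(x)=\min\{1,n\beta\}\sum_{j\le0}b_jr_j^s\Big(\frac{x_1}{r_j}\Big)^{k+1}\eta\Big(\frac x{r_j}\Big).$$
Both sums are finite, and $u_2=0$ if $k=m$. Let $u=U_ah:=u_1+u_2$. The map $U_a$ is linear. Lemma 5, with $d=-1$, $d=0$ and (if $k<m$) $d=k+1$, gives
$$\|D\nabla^mU_ah\|_{L^p(\mu)}\le C\|h\|_{L^p}\qquad(p=1,\infty). \tag{4.3}$$
Hence $g_u\prec Ch$ by (P2).

For $j\ge1$, let $y_j=t_j^\alpha b_j+\alpha\sum_{1\le i\le j}t_i^\alpha b_i$. On $I_j$ we have $H_{\alpha,a}h\le Cy_j$. On the annulus $\{r_{j+1}\le4|x|<r_j\}$ we have $u_1\ge y_j/C$. These annuli are disjoint, lie in $B$, and have measure $4^{-n}t_j/2$. So (P1) yields
$$H_{\alpha,a}h\prec Cu_1|_B. \tag{4.4}$$

On $B$ we have $u_2=M(x_1/r)^{k+1}$, where
$$M=\min\{1,n\beta\}\,r^{k+1}\sum_{j\le0}b_jr_j^{s-k-1}.$$
The tail of $T_ah$ is at most $CM$.

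Let $P\in\mathcal P_k$. Since $u_1$ vanishes outside $B(0,r/2)$, the function $u-P$ agrees on $B\setminus B(0,r/2)$ with the polynomial $M(x_1/r)^{k+1}-P$. By scaling and the equivalence of norms on $\mathcal P_{k+1}$,
$$M+\|u_2-P\|_{L^\infty(B)}\le\frac Ca\int_B|u-P|.$$
The constant function $a^{-1}\int_B|u-P|$ on $B$ is $\prec(u-P)|_B$. Therefore both $M\chi_B$ and $u_1|_B=(u-P)|_B-(u_2-P)|_B$ are $\prec C(u-P)|_B$. With (4.4), this proves (ii).

### Proof of (iii) and (iv)

The upper bound in (iii) follows from (i) and (P3). The lower bound follows from (ii) and (P3), after approximating a general $h$ from below by bounded functions with compact support.

The upper bound in (iv) follows from Proposition 4 with $\Omega=\mathbb R^n$. For the lower bound, use $u_1$ with the sum extended over all $j\in\mathbb Z$. Lemma 5 gives $g_{u_1}\prec Ch$, and the proof of (4.4) gives $H_{\alpha,\infty}h\prec Cu_1$. ∎

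## 5. Proof of Theorem 2

**(a)** We show that, for intermediate $Y$ and $f\in L^1+L^\infty$,
$$\sup_{0\le h\prec f}\|T_ah\|_{Y,a}\approx\int_0^\infty f^*K_a. \tag{5.1}$$
Let $0\le h\prec f$. If $\alpha<1$, then (2.1) and Minkowski's inequality give
$$\|H_{\alpha,a}h\|_{Y_s,a}\le C\int_0^{2a}h(\tau)\tau^{\alpha-1}(\tau/a)^{1-\alpha}\,d\tau\le Ca^{\alpha-1}\int_0^af^*.$$
If $\alpha>1$, the same final bound follows from (2.1) and $\tau^{\alpha-1}\le(2a)^{\alpha-1}$. The tail is at most $\int hK_a\le\int f^*K_a$, by (P3). This proves the upper bound in (5.1).

For the lower bound, take $h=f^*+f^{**}(a)\chi_{(0,2a)}$. By (2.2), $h\prec3f$ and $T_ah\ge\int f^*K_a$ on $(0,a)$. Now (a) follows from (5.1) and Theorem 1(iii).

**(b)** Define $\|f\|_X=\|f(\kappa\,\cdot)\|_{L^A}$, so that $\|g_u\|_X=|\nabla^mu|_{\sigma,A}$. The constants in (a) do not depend on $X$. By Orlicz duality, $\|K_a\|_{X'}\approx\|\kappa K_a(\kappa\,\cdot)\|_{L^{\widetilde A}}$. For $\lambda>0$,
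$$\int_0^\infty\widetilde A\Big(\frac{\kappa K_a(\kappa\tau)}\lambda\Big)d\tau=\frac a\kappa\,F\Big(\frac{\kappa a^{\alpha-1}}\lambda\Big).$$
If $F\equiv\infty$ on $(0,\infty)$, the norm is infinite. Otherwise $F$ is a Young function, and the inequality $t\le F^{-1}(t)\widetilde F^{-1}(t)\le2t$ gives
$$\|K_a\|_{X'}\approx\frac{\kappa a^{\alpha-1}}{F^{-1}(\kappa/a)}\approx a^\alpha A_k^{-1}(\kappa/a).$$
Apply (a) with $Y=Y_s$ and with $Y=L^1$.

**(c)** This is trivial for $s>n$. Let $s<n$ and $0<\tau\le1/2$. The function $h=\tau^{-1}\chi_{(\tau,2\tau)}$ has $L^1$ norm $1$, and $T_1h\ge(2^\alpha-1)\tau^{\alpha-1}\chi_{(0,\tau)}$. By Theorem 1(iii), there is $c$ with $\|\chi_{(0,\tau)}\|_Y\le c\tau^{1-\alpha}$. After enlarging $c$, this holds for all $\tau\le1$. Hence
$$\|f\|_Y\le\int_0^\infty\|\chi_{\{|f|>\lambda\}}\|_Y\,d\lambda\le c\int_0^\infty|\{|f|>\lambda\}|^{1-\alpha}d\lambda=c\|f\|_{Y_s}.$$

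**(d)** The three terms are the norms, from $X$ to $L^\infty(0,a)$, of the three positive operators whose sum is $T_a$. Apply Theorem 1(iii). ∎

**Example.** Theorem 1 describes the gap, noted in [1], between the optimal Campanato function and the optimal modulus of continuity. Fix $s\in(0,1)$ and $k=0$. Let $A(t)$ be equivalent to $t^{n/s}(\log t)^\varrho$ near infinity, with $\varrho>n/s-1$. Let $Y=\exp L^q$ with $0<q\le\infty$; its norm is equivalent to $\sup_tf^*(t)\log^{-1/q}(e/t)$. In this example $\sim$ denotes equivalence with constants depending on $n,s,A,q$.

The function $T_ah(t)$ lies between constant multiples of $\int_t^ah\tau^{\alpha-1}d\tau$ and $\int_t^{2a}h\tau^{\alpha-1}d\tau$. For small $a$ and $t\le a/2$, put $\ell=\log(1/a)$ and $x=\log(a/t)$. Since $\widetilde A(y)\sim y^{1/(1-\alpha)}(\log y)^{-\alpha\varrho/(1-\alpha)}$ near infinity,
$$\|\tau^{\alpha-1}\chi_{(t,a)}\|_{L^{\widetilde A}}\sim\Big(\int_\ell^{\ell+x}y^{-\frac{\alpha\varrho}{1-\alpha}}dy\Big)^{1-\alpha}\sim\ell^{-\alpha\varrho}\min\{x,\ell\}^{1-\alpha}.$$
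Multiplying by $x^{-1/q}$ and maximizing over $x\ge\log2$ gives
$$\Lambda_{L^A,\exp L^q}(a)\sim\Big(\log\frac1a\Big)^{-\alpha\varrho+(1-\alpha-1/q)_+}\qquad(a\to0).$$
For $q\le n/(n-s)$ this is the Campanato function of [1]. For $q=\infty$ it is the modulus of continuity of [4]. Every exponent in between occurs.

## 6. Proof of Theorem 3

Since $Y\to L^1$, the assumed embedding implies that $\beta<1$ and that $K_a\in X'$ for every $a$.

**(3)⇒(1).** This follows from Theorem 1(i), with $f=g_u$.

**(1)⇒(2).** If $k<m$, apply (1) to $x_1^{k+1}\eta(x)$ on small balls centred at $0$. This gives $a^{\alpha-\beta}/\Theta(a)\to0$, which is (1.5). When $2a<\delta$, only the tail contributes to $T_a(f\chi_{[\delta,\infty)})$. So, for every $k$,
$$N_a(f\chi_{[\delta,\infty)})\to0\quad\text{as }a\to0\qquad(0\le f\in X,\ \delta>0). \tag{6.1}$$

Suppose that $\limsup_{a\to0}N_a(f)>\varepsilon>0$ for some $0\le f\in X$. Put $\delta_0=1$. By (6.1) and the Fatou property, we can choose inductively $a_i<2^{-i}$, $\delta_i\in(0,\delta_{i-1}/2)$ and bounded functions $h_i$ such that
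$$0\le h_i\le f\chi_{(\delta_i,\delta_{i-1})},\qquad N_{a_i}(h_i)>\varepsilon .$$
The test function $U_{a_i}h_i$ of Section 4 is supported in the ball of measure $2^n\delta_{i-1}$ centred at $0$. Let $p_i$ be the centres of pairwise disjoint balls of measure $2^n$, and put
$$u=\sum_i(U_{a_i}h_i)(\cdot-p_i).$$
This function is smooth and its support has finite measure, so all its derivatives decay.

For $\lambda\ge0$, split $h_i=(h_i-\lambda)_++\min\{h_i,\lambda\}$, and let $u=u'+u''$ be the corresponding decomposition. By (4.3) and the disjointness of the intervals $(\delta_i,\delta_{i-1})$,
$$\|D\nabla^mu'\|_{L^1(\mu)}\le C\int(f-\lambda)_+ .$$
At most two summands contribute to $D\nabla^mu''$ at any pair $(x,y)$, so $\|D\nabla^mu''\|_\infty\le C\lambda$. By (P2), $g_u\prec Cf$, and hence $u\in V^s_kX$.

By Theorem 1(ii), the $Y$-oscillation of $u$ on the ball of measure $a_i$ centred at $p_i$ is at least $\varepsilon\Theta(a_i)/C$. This contradicts (1).

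**(2)⇒(3).** We may assume $f=f^*$. Let $0\le h\prec f$. By (P3) and (2.2),
$$T_ah\le H_{\alpha,a}h+\int fK_a\le T_a\tilde h+T_af,\qquad\text{where }\tilde h=\big(h+f^{**}(a)\big)\chi_{(0,2a)}\prec3f .$$
Suppose that (3) fails for $f$. Since $N_a(f)\to0$, there are $\varepsilon>0$, $a_i\to0$ and functions $0\le h_i\prec f$, vanishing off $(0,2a_i)$, with $N_{a_i}(h_i)>\varepsilon$. By the Fatou property we may take each $h_i$ bounded. It suffices to find a subsequence for which $\bar h=\sup_ih_i$ belongs to $X$, since then (2) fails for $\bar h$.

If $f$ is bounded, then $\bar h$ is bounded and has bounded support, so $\bar h\in X$.

Otherwise $G(\lambda)=\int(f-\lambda)_+$ is positive for every $\lambda$. We have $\int h_i\le\int_0^{2a_i}f\to0$. So we can choose inductively a subsequence and numbers $0=M_0<M_1<\cdots\to\infty$ such that
$$\int h_i\le2^{-i}G(M_{i-1}),\qquad h_i\le M_i .$$
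For $M_{l-1}\le\lambda<M_l$ it follows that
$$\int(\bar h-\lambda)_+\le\int(h_l-\lambda)_++\sum_{i>l}\int h_i\le2G(\lambda)\le\int(2f-\lambda)_+ .$$
By (P1), $\bar h\prec2f$, so $\bar h\in X$.

**The Orlicz case.** Put $\widehat K_a=K_a/\Theta(a)$ and $W=a^{-\alpha}\Theta(a)$. For $a=r^n$ we have $W=r^{k-s}\varphi(r)$. By (5.1), condition (3) says that $\int f^*\widehat K_a\to0$ for every $f\in L^A$. We have already seen that it implies (1.5) when $k<m$.

We first check that (1.4) is equivalent to the following condition:
$$\text{for every }\varepsilon>0\text{ there is }\lambda>0\text{ such that }\int_0^\infty\widetilde A(\lambda\widehat K_a)\le\varepsilon\lambda\text{ for all small }a. \tag{6.2}$$
The integral equals $aF(\lambda/(aW))$. If it is at most $\varepsilon\lambda$, then Young's inequality gives
$$\frac{2\varepsilon\lambda}a=2\varepsilon W\cdot\frac\lambda{aW}\le A_k(2\varepsilon W)+\frac{\varepsilon\lambda}a .$$
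Hence $aA_k(2\varepsilon W)\ge\varepsilon\lambda$, and (6.2) implies (1.4).

Conversely, suppose that $aA_k(\varepsilon W)\ge c>0$ for small $a$, and put $\lambda=c/\varepsilon$. By convexity, $A_k(x)\ge\lambda x/(aW)$ for $x\ge\varepsilon W$. Therefore
$$F\Big(\frac\lambda{aW}\Big)=\sup_{x\ge0}\Big(\frac{\lambda x}{aW}-A_k(x)\Big)\le\frac{\varepsilon\lambda}a,$$
which is (6.2).

*Sufficiency.* Assume (6.2), and also (1.5) if $k<m$. Let $f=f^*\in L^A$, scaled so that $\int A(f)<\infty$. For every $\delta>0$ we have $\int_\delta^\infty f\widehat K_a\to0$, as in (6.1). With $\varepsilon$ and $\lambda$ as in (6.2), Young's inequality on $(0,\delta)$ gives
$$\limsup_{a\to0}\int_0^\infty f\widehat K_a\le\frac1\lambda\int_0^\delta A(f)+\varepsilon .$$
Letting $\delta\to0$ and then $\varepsilon\to0$ proves (3).

*Necessity.* Suppose that (6.2) fails for some $\varepsilon$. With $\lambda_i=2^{-i}$, there are $a_i\to0$ such that $\int\widetilde A(\lambda_i\widehat K_{a_i})>\varepsilon\lambda_i$. Approximate $\widehat K_{a_i}$ from below by simple functions and use the definition of $\widetilde A$. This gives simple functions $f_i\ge0$ of bounded support with
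$$\lambda_i\int f_i\widehat K_{a_i}-\int A(f_i)>\varepsilon\lambda_i .$$
Choose $\theta_i\in(0,1)$ with $\theta_i\int f_i\widehat K_{a_i}=\varepsilon$. Then
$$\int A(\theta_if_i)\le\theta_i\int A(f_i)\le\varepsilon\lambda_i .$$
So $f=\sup_i\theta_if_i$ satisfies $\int A(f)\le\varepsilon$, while $\int f^*\widehat K_{a_i}\ge\varepsilon$ for all $i$. Thus (3) fails. ∎
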